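\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sX}{\mathsf{X}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Algebraisation of Lusztig induction for reductive groups over local rings}
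\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Chen's conjecture that, for general linear groups over finite quotients of a discrete valuation ring, Jordan induction at even levels coincides with Lusztig induction. More generally, for any connected reductive group and any level $r\geq 2$, we show that the Lusztig induction of a non-degenerate representation of a Levi subgroup lives in a single cohomological degree, where it is an explicit induced representation; no restriction is put on the residue field or on the parabolic subgroup. At odd levels the inducing representation is a non-abelian Heisenberg lift, which we characterise by a character formula.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\cO$ be a complete discrete valuation ring with uniformiser $\pi$ and residue field $\Fq$, and let $\mathbb{G}$ be a connected reductive group over $\cO$. Two quite different methods produce representations of the finite groups $\mathbb{G}(\cO_r)$, where $\cO_r:=\cO/\pi^r$ and $r\geq 2$. One is Clifford theory with respect to the congruence subgroups, which gives explicit induced representations, as in the work of G\'erardin \cite{Ger75}. The other is the cohomological induction of Lusztig \cite{Lus79,Lus04} (see \cite{Sta09} for mixed characteristic), which extends that of Deligne and Lusztig \cite{DL76}. To \emph{algebraise} a representation of the second kind is to identify it with one of the first kind.

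\vspace{2mm} For induction from a maximal torus this problem was raised by Lusztig, and it is now well understood. Generic characters were treated by Chen and Stasinski, in \cite{CS17} for even $r$ and in \cite{CS23} for odd $r$ and $q\geq 7$. Characters of elliptic tori were studied further by Chan--Oi \cite{CO25} and Nie \cite{Nie24}, and the individual cohomology groups, for special choices of the Borel subgroup, by Ivanov--Nie \cite{IN25}.

\vspace{2mm} Generic characters of tori account for only a part of the irreducible representations. For $\mathbb{G}=\mathrm{GL}_n$, Hill \cite{Hil93} parametrised all of them by pairs $(s,\nu)$, where $s\in M_n(\Fq)$ is semisimple and $\nu$ is a nilpotent orbit representation of the Levi subgroup $L_s^F$ attached to $s$. Recently Chen \cite{Che26} realised this parametrisation, for even $r$, by an explicit Clifford-theoretic construction $J_r(s,\nu)$, called Jordan induction. He conjectured that
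\begin{equation}\label{eq:conj}
J_r(s,\nu)\cong R_{L_s,U_s}^{\mathrm{GL}_n}(\phi_s\otimes\nu)
\end{equation}
for every $(s,\nu)$, where $\phi_s$ is a linear character attached to $s$ and the right hand side is Lusztig induction from a Levi subgroup, as defined by Chan \cite{Cha24}. Thus \eqref{eq:conj} asks for an algebraisation covering every irreducible representation; a few cases are verified in \cite{Che26}. For odd $r$ even the left hand side was missing, and \cite{Che26} proposes a construction conditional on a conjectural non-abelian Heisenberg lift.

\vspace{2mm} Generic Lusztig induction from Levi subgroups has been studied in \cite{Cha24}, and the closest earlier work is that of Takaya \cite{Tak26}, who compares it with an algebraic induction. As far as we know, in the existing comparisons the last congruence subgroup of the Levi subgroup acts through a single generic character. In \eqref{eq:conj} this is the case where $\nu$ is trivial on that subgroup, that is, where the nilpotent orbit is zero.

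\vspace{2mm} In this paper we prove \eqref{eq:conj}, as a special case of a result on arbitrary reductive groups and arbitrary levels. We consider the representations $\sigma$ of a Levi subgroup that satisfy a non-degeneracy condition on the last congruence subgroup (Definition~\ref{defi:nondeg}). We show that the Lusztig induction of $\sigma$ is concentrated in one cohomological degree, where it is induced from an explicit lift $\widetilde{\sigma}$; see Theorem~\ref{thm:main}. For even $r$ this lift is an inflation, and for odd $r$ it is a non-abelian Heisenberg lift determined by a simple character formula. For $\mathrm{GL}_n$ we obtain the conjecture, together with an unconditional Jordan induction at odd levels for which it remains true up to an explicit sign; see Corollary~\ref{coro:GLn}. As in \cite{Che26}, the nilpotent orbit representations are taken as input.

\vspace{2mm} The proof deforms the unipotent radical into a subgroup of half depth. In Section~\ref{sec:chambers} we attach a unipotent group to each chamber of a finite hyperplane arrangement, and in Section~\ref{sec:walls} we show that crossing a wall only shifts the non-degenerate part of the cohomology. The groups we use are truncations of those of Yu \cite{Yu01}, and the idea of moving a point in the building across walls, a Heisenberg group appearing at each wall, is found in the work of Kim--Yu \cite{KY17} on types. The use of varieties attached to sequences of unipotent groups follows Bonnaf\'e--Dat--Rouquier \cite{BDR17}, the vanishing argument is the homotopy argument of \cite{DL76,Lus04}, and related results for sheaves with a generic central character are due to Bezrukavnikov--Chan \cite{BC24}. At odd levels the deformation ends with a variety inside a Heisenberg group, whose cohomology is computed in Section~\ref{sec:heis}. The main theorem is proved in Section~\ref{sec:main}, and it is applied to Jordan decompositions in Section~\ref{sec:jordan}.

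\section{Preliminaries}\label{sec:prelim}

In this section we fix the notation and recall the facts on $\ell$-adic cohomology that we need.

\vspace{2mm} Let $p=\mathrm{char}~\Fq$ and $k=\overline{\mathbb{F}}_q$, and let $\breve{\cO}$ be the completed maximal unramified extension of $\cO$. Fix $r\geq 2$ and put
$$l:=\lceil r/2\rceil,\qquad l':=\lfloor r/2\rfloor,\qquad h:=(r-1)/2.$$
Let $\mathbf{G}$ be the base change of $\mathbb{G}$ to $\breve{\cO}$. For a smooth closed subgroup scheme $\mathbf{H}$ of $\mathbf{G}$ we write $H$ for the perfection of its Greenberg transform at level $r$, so that $H(k)=\mathbf{H}(\breve{\cO}/\pi^r)$. Varieties are taken up to perfection, which does not affect \'etale cohomology. The Frobenius $F$ of $G$ satisfies $G^F=\mathbb{G}(\cO_r)$.

\vspace{2mm} Let $H^j$ be the kernel of reduction modulo $\pi^j$ (so $H^0=H$, and $H^j=1$ for $j\geq r$), let $H_1:=H/H^1$, and let $\mathfrak{h}$ be the Lie algebra of the special fibre of $\mathbf{H}$. For $1\leq j<r$ we identify $H^j/H^{j+1}$ with $\mathfrak{h}$ by means of $\pi$; commutators then induce the Lie bracket.

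\vspace{2mm} Let $\mathbf{P}=\mathbf{L}\ltimes\mathbf{U}$ be a proper parabolic subgroup of $\mathbf{G}$ whose Levi subgroup $\mathbf{L}$ is defined over $\cO$, and let $\mathbf{U}^-$ be the opposite unipotent radical. Put
$$\fn:=\fu\oplus\fu^-,\qquad N:=\dim\fu,\qquad d:=\dim\fu/(\fu\cap F\fu),\qquad A:=L^{r-1}\cong\fl.$$
Let $\mathbf{Z}$ be the maximal central torus of $\mathbf{L}$ and $\Lambda$ its set of weights on $\fn$. Then $\fg=\fl\oplus\fn$ and $\fn=\bigoplus_{\lambda\in\Lambda}\fn_\lambda$, and $F\fn_\lambda=\fn_{F\lambda}$ for the natural linear action of $F$ on $X^*(\mathbf{Z})$.

\vspace{2mm} Fix a prime $\ell\neq p$. Representations are finite dimensional over $\Ql$, and cohomology has coefficients in $\Ql$. For a closed subgroup $V\subseteq G$ normalised by $L$, put
$$X(V):=\{g\in G\mid g^{-1}F(g)\in V\}.$$
Left and right translations make $H^i_c(X(V))$ a $(G^F,L^F)$-bimodule.

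\begin{defi}
The \emph{Lusztig induction} of a representation $\sigma$ of $L^F$ is the virtual representation
$$R_{L,U}^G(\sigma):=\sum_i(-1)^iH^i_c(X(FU))\otimes_{\Ql[L^F]}\sigma.$$
\end{defi}

Fix a non-trivial character $\psi$ of $\Fq$. The characters of $A^F$ are the $\psi_\beta:=\psi\circ\beta$ with $\beta\in(\fl^*)^F$, and we write $\sigma_\beta$ for the $\psi_\beta$-isotypical part of $\sigma$. We extend $\beta$ to $\fg$ by zero on $\fn$, and consider the alternating form
$$b_\beta(\xi,\eta):=\beta([\xi,\eta]),\qquad \xi,\eta\in\fn.$$
It vanishes on $\fn_\lambda\times\fn_\mu$ unless $\mu=-\lambda$.

\begin{defi}\label{defi:nondeg}
We call $\beta$ \emph{non-degenerate} if $b_\beta$ is a non-degenerate form. A representation $\sigma$ of $L^F$ is \emph{non-degenerate} if every $\beta$ with $\sigma_\beta\neq0$ is so.
\end{defi}

Note that $\beta$ is not required to be fixed by $L_1$, nor to be semisimple. Let $e\in\Ql[A^F]$ be the sum of the idempotents attached to the $\psi_\beta$ with $\beta$ non-degenerate. It is central in $\Ql[L^F]$, and $\sigma$ is non-degenerate if and only if $e\sigma=\sigma$.

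\vspace{2mm} We use the following standard facts.
\begin{itemize}
\item[(H1)] In a family of automorphisms of a variety $X$ parametrised by a connected variety, all members act in the same way on $H^*_c(X)$; see \cite[6.4]{DL76}.
\item[(H2)] If $X\to Y$ is a torsor under a connected unipotent group of dimension $m$, then $H^i_c(X)\cong H^{i-2m}_c(Y)$, equivariantly for any finite group acting compatibly on $X$, on $Y$ and on the structure group.
\item[(H3)] If $\gamma$ is an automorphism of finite order of $X$, with $p'$-part $\gamma_s$ and $p$-part $\gamma_u$, then the alternating trace of $\gamma$ on $H_c^*(X)$ equals that of $\gamma_u$ on $H_c^*(X^{\gamma_s})$; see \cite[3.2]{DL76}.
\end{itemize}

\section{Chambers and unipotent subgroups}\label{sec:chambers}

Throughout this section we fix a maximal torus $\mathbf{T}$ of $\mathbf{L}$ defined over $\cO$. Let $\Psi$ be the set of roots of $\mathbf{G}$ that are not roots of $\mathbf{L}$, and write $\mathbf{U}_\alpha$ for the root subgroups. Roots are viewed as linear forms on $E:=X_*(\mathbf{Z})\otimes\mathbb{R}$, on which $F$ acts so that $(F\lambda)(Fy)=\lambda(y)$. For $y\in E$ put
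\begin{align*}
W_y&:=\langle\, U_\alpha^j\mid \alpha\in\Psi,\ j\geq0,\ j+\alpha(y)>h\,\rangle,\\
H_y&:=\langle\, A,\ U_\alpha^j\mid \alpha\in\Psi,\ j\geq0,\ j+\alpha(y)\geq h\,\rangle,
\end{align*}
and let
$$\Lambda_y:=\{\lambda\in\Lambda\mid h-\lambda(y)\in\{0,1,\dots,r-1\}\}.$$
Since $2h=r-1$, we have $\Lambda_y=-\Lambda_y$.

\begin{lemm}\label{lemm:groups}
We have:
\begin{itemize}
\item[(i)] $W_y$ and $H_y$ are connected unipotent groups normalised by $L$, and $FW_y=W_{Fy}$, $FH_y=H_{Fy}$. Each of them is the product, in any order, of its displayed generating subgroups (taking the least $j$ for each $\alpha$).
\item[(ii)] $W_y$ is normal in $H_y$, and $H_y/W_y$ is a central extension of $\bigoplus_{\lambda\in\Lambda_y}\fn_\lambda$ by $A$. Its commutator pairing sends $(\xi,\eta)$ to the $\fl$-component of $[\xi,\eta]$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $f(\alpha):=\max(0,h-\alpha(y))$ for $\alpha\in\Psi$, and let $f:=2h$ at $0$ and at the roots of $\mathbf{L}$. Then $f$ is concave and $f(0)>0$, and $H_y$ is the image in $G$ of the Bruhat--Tits group attached to $f$. In the same way $W_y$ comes from the concave function obtained by replacing $h$ by $h+$; here the factors belonging to $\mathbf{L}$ have trivial image, as $2h=r-1$. So the product decompositions follow from \cite[6.4.48]{BT72}. The expression of an element is unique if we list first the roots of $\mathbf{U}^-$, then $A$, and then the roots of $\mathbf{U}$, by the decomposition of the big cell.

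\vspace{2mm} Give the elements of $U_\alpha^j$ the depth $j+\alpha(y)$, for any root $\alpha$, and those of $T^j$ the depth $j$. By Chevalley's commutator formula and a computation in $\mathrm{SL}_2$, the commutator of two such elements of positive depths $s,t$ is a product of such elements of depths $\geq s+t$, and its terms of depth $s+t$ are given by the Lie bracket. A factor belonging to $\Psi$ and of depth $\geq 2h$ lies in $W_y$, because $h>0$. A factor belonging to $\mathbf{L}$ lies in $A$ if its depth is $2h$, and is trivial if its depth is larger. Finally, the non-trivial layers $U_\alpha^j/U_\alpha^{j+1}$ of depth exactly $h$ are those with $\alpha|_{\mathbf{Z}}\in\Lambda_y$ and $j=h-\alpha(y)$. This gives (ii) and the unipotency.

\vspace{2mm} The group $L$ is generated by $T$ and the $U_\gamma$, where $\gamma$ runs over the roots of $\mathbf{L}$, and these roots vanish on $y$. For $\alpha\in\Psi$, the commutator of $U_\gamma$ and $U_\alpha^j$ lies in a product of groups $U_{a\gamma+b\alpha}^{bj}$ with $b\geq1$. So $L$ normalises both groups. The assertion on $F$ is clear.
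\end{proof}

The hyperplanes $\{y\in E\mid\lambda(y)=h-j\}$, with $\lambda\in\Lambda$ and $0\leq j\leq r-1$, form a finite $F$-stable arrangement. We call them \emph{walls}, and the connected components of their complement \emph{chambers}. For $y$ in a chamber $C$ the group $V_C:=W_y$ depends only on $C$, and
$$V_C=\prod_{\alpha\in\Psi}U_\alpha^{j_C(\alpha)},\qquad j_C(\alpha):=\#\{0\leq j\leq r-1\mid j+\alpha(y)<h\}.$$
We have $j_C(\alpha)+j_C(-\alpha)=r$, so $\dim V_C=rN$. By the uniqueness of expressions, an intersection of groups $V_C$ is the product obtained by taking the maximum of the $j_C(\alpha)$; in particular it is connected. Put
$$D(C,C'):=\dim V_C/(V_C\cap V_{C'})=\frac12\sum_{\alpha\in\Psi}|j_C(\alpha)-j_{C'}(\alpha)|.$$
We say that $C'$ is \emph{between} $C$ and $C''$ if $j_{C'}(\alpha)$ lies weakly between $j_C(\alpha)$ and $j_{C''}(\alpha)$ for every $\alpha$. Two chambers are \emph{adjacent} if exactly one wall separates them.

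\begin{lemm}\label{lemm:chambers}
We have:
\begin{itemize}
\item[(i)] If $C'$ is between $C$ and $C''$, then $V_{C'}=(V_{C'}\cap V_C)(V_{C'}\cap V_{C''})$ and $D(C,C'')=D(C,C')+D(C',C'')$.
\item[(ii)] Let $C,C'$ be adjacent, and let $y$ be a point of their common face lying on no other wall. Then $V_C$ and $V_{C'}$ lie in $H_y$ and intersect in $W_y$. There is a partition $\Lambda_y=S\sqcup(-S)$ such that $V_C/W_y\cong\bigoplus_{\lambda\in S}\fn_\lambda$ and $V_{C'}/W_y\cong\bigoplus_{\lambda\in S}\fn_{-\lambda}$.
\item[(iii)] If $C,C'$ are adjacent and $C''$ is any chamber, then $C'$ is between $C$ and $C''$, or $C$ is between $C'$ and $C''$.
\end{itemize}
\end{lemm}

\begin{proof}
For (i), use the product decomposition of $V_{C'}$, listing first the roots with $j_{C'}(\alpha)\geq j_C(\alpha)$; the other roots satisfy $j_{C'}(\alpha)\geq j_{C''}(\alpha)$. The additivity of $D$ is clear from its formula.

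\vspace{2mm} For (ii), let $S$ be the set of $\lambda\in\Lambda_y$ with $\lambda>\lambda(y)$ on $C$. If $\alpha$ restricts to an element of $S$, then $j_C(\alpha)=h-\alpha(y)$ and $j_{C'}(\alpha)=h-\alpha(y)+1$. The reverse holds for $-S$, and for the remaining roots $V_C$, $V_{C'}$ and $W_y$ have the same factor.

\vspace{2mm} For (iii), we may assume that $C''$ is on the same side of the wall as $C'$. Then $j_{C''}(\alpha)\geq h-\alpha(y)+1$ whenever $\alpha$ restricts to an element of $S$, so $C'$ is between $C$ and $C''$.
\end{proof}

Two chambers are of special interest. Let $y_0\in E$ be positive on the roots of $\mathbf{U}$. Then
\begin{equation}\label{eq:ends}
W_{ty_0}=U\quad\text{for large } t>0,\qquad W_{ty_0}=U^{l'}(U^-)^l\quad\text{for small } t>0.
\end{equation}

\section{Wall-crossing and cohomology}\label{sec:walls}

For a sequence $V_1,\dots,V_m$ of closed connected unipotent subgroups of $G$ normalised by $L$, let
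$$X(V_1,\dots,V_m):=\{(g,v_1,\dots,v_m)\in G\times V_1\times\dots\times V_m\mid g^{-1}F(g)=v_1\cdots v_m\}.$$
The group $G^F$ acts by left translation on $g$, and $x\in L^F$ acts on the right by $g\mapsto gx$ and $v_j\mapsto x^{-1}v_jx$. We normalise the degrees by putting
$$\cH^i(V_1,\dots,V_m):=H_c^{i+2\sum_j\dim V_j}(X(V_1,\dots,V_m))\,e,$$
and in this notation we write $C$ for $V_C$. Throughout this section, isomorphisms of cohomology groups are isomorphisms of $(G^F,L^F)$-bimodules.

\begin{lemm}\label{lemm:rules}
We have:
\begin{itemize}
\item[(i)] $\cH^i(V_1,V_2,\dots,V_m)\cong\cH^i(V_2,\dots,V_m,FV_1)$.
\item[(ii)] If $VV'$ is a group and $V\cap V'$ is connected, then $\cH^i(\dots,V,V',\dots)\cong\cH^i(\dots,VV',\dots)$.
\item[(iii)] If $C'$ is between $C$ and $C''$, then $\cH^i(\dots,C,C',C'',\dots)\cong\cH^i(\dots,C,C'',\dots)$.
\end{itemize}
\end{lemm}

\begin{proof}
The map $(g,v_1,\dots,v_m)\mapsto(gv_1,v_2,\dots,v_m,F(v_1))$ is an equivariant isomorphism of perfect varieties, which gives (i). Multiplying the two coordinates in (ii) defines a torsor under $V\cap V'$, so (H2) applies. For (iii), by (ii) and Lemma~\ref{lemm:chambers}~(i) we can replace $V_{C'}$ by the pair $V_{C'}\cap V_C$, $V_{C'}\cap V_{C''}$, and then absorb these two groups into their neighbours.
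\end{proof}

The idempotent $e$ has played no role so far. It is needed in the next lemma.

\begin{lemm}\label{lemm:back}
If $C$ and $C'$ are adjacent, then
$$\cH^i(\dots,C,C',C,\dots)\cong\cH^{i+2D(C,C')}(\dots,C,\dots).$$
\end{lemm}

\begin{proof}
Let $y$ and $S$ be as in Lemma~\ref{lemm:chambers}~(ii). Write $X:=X(\dots,V_C,V_{C'},V_C,\dots)$, and let $v_n$ be the coordinate in the displayed $V_{C'}$. Consider the morphism
$$X\longrightarrow V_{C'}/W_y,\qquad (g,v_1,\dots,v_m)\longmapsto v_nW_y.$$
It is $A^F$-invariant, as $A$ is central in $H_y/W_y$. Its fibre over $0$ is the closed subvariety $X(\dots,V_C,W_y,V_C,\dots)$, which is stable under $G^F\times L^F$ and has codimension $D(C,C')$. By Lemma~\ref{lemm:rules}~(ii), it is enough to show that $e$ kills the cohomology of the open complement. By proper base change, it is therefore enough to show that $H_c^*(X_\xi)e=0$ for the fibre $X_\xi$ over each $\xi\neq0$.

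\vspace{2mm} Fix such a $\xi$ and a non-degenerate $\beta$. The form $b_\beta$ is a perfect pairing between $V_{C'}/W_y$ and $V_C/W_y$, so there is a root vector $\eta\in V_C/W_y$ with $b_\beta(\xi,\eta)\neq0$. Using Teichm\"uller representatives in the root subgroup, we get a morphism $u\colon\mathbb{A}^1\to V_C$ with $u(0)=1$ that lifts $t\mapsto t\eta$. By Lemma~\ref{lemm:groups}~(ii) there is a $c\in\fl$ such that
\begin{equation}\label{eq:comm}
v^{-1}u(t)\,v\,u(t)^{-1}\equiv c(t)\pmod{W_y}
\end{equation}
for every $v\in V_{C'}$ with image $\xi$, where $c(t)\in A$ corresponds to $tc\in\fl$. We have $\beta(c)\neq0$, and after rescaling $\eta$ we may assume that $\beta(c)=1$. Consider the algebraic group
$$B:=\{(t,z)\in\Ga\times A\mid z^{-1}F(z)=c(t)\}.$$

We attach an automorphism of $X_\xi$ to each $(t,z)\in B$. Put $\tilde v_j:=z^{-1}v_jz$ for $j\leq n$, and $\tilde v_j:=F(z)^{-1}v_jF(z)$ for $j>n$. Then
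$$(gz)^{-1}F(gz)=\tilde v_1\cdots\tilde v_n\,c(t)\,\tilde v_{n+1}\cdots\tilde v_m.$$
The element $\tilde v_n$ still has image $\xi$, so \eqref{eq:comm} shows that
$$w:=\big(u(t)\tilde v_nu(t)^{-1}\big)^{-1}\tilde v_n\,c(t)$$
lies in $W_y$. Hence
$$(g,v_1,\dots,v_m)\longmapsto\big(gz,\ \tilde v_1,\dots,\tilde v_{n-2},\ \tilde v_{n-1}u(t),\ \tilde v_n,\ u(t)^{-1}w\tilde v_{n+1},\ \tilde v_{n+2},\dots,\tilde v_m\big)$$
maps $X_\xi$ to itself. This map is invertible, because $w$ depends only on $t$ and $\tilde v_n$, and it depends algebraically on $(t,z)$. For $t=0$ we have $z\in A^F$, and the map is the given action of $z$. By (H1), every $z\in A^F$ with $(0,z)\in B^\circ$ acts trivially on $H_c^*(X_\xi)$.

\vspace{2mm} It remains to see that $\psi_\beta$ is non-trivial on some such $z$. On $B$ we have $\beta(z)^q-\beta(z)=t$. By Lang's theorem $t$ takes all values on $B^\circ$, so the homomorphism $(t,z)\mapsto\beta(z)$ from $B^\circ$ to $\Ga$ is non-constant, and hence surjective. Choose $(t,z)\in B^\circ$ such that $\beta(z)$ is an element of $\Fq$ outside $\ker\psi$. Then $t=0$ and $\psi_\beta(z)\neq1$. So the $\psi_\beta$-isotypical part of $H_c^*(X_\xi)$ is zero, as required.
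\end{proof}

We can now move from one chamber to another.

\begin{prop}\label{prop:move}
For each $i$, the bimodule $\cH^{i-D(C,FC)}(FC)$ does not depend on the chamber $C$, up to isomorphism. In particular, for $V:=U^{l'}(U^-)^l$ and every $i$, we have
$$H_c^i(X(FU))\,e\cong H_c^{i+2l'd}(X(FV))\,e.$$
\end{prop}

\begin{proof}
We first claim that
\begin{equation}\label{eq:triple}
\cH^{i-D(C_1,C_2)-D(C_2,C_3)}(C_1,C_2,C_3)\cong\cH^{i-D(C_1,C_3)}(C_1,C_3)
\end{equation}
whenever $C_2$ is adjacent to $C_1$ or to $C_3$. Suppose that $C_2$ is adjacent to $C_1$; the other case is symmetric. If $C_2$ is between $C_1$ and $C_3$, then the claim follows from Lemma~\ref{lemm:rules}~(iii) and Lemma~\ref{lemm:chambers}~(i). Otherwise $C_1$ is between $C_2$ and $C_3$, by Lemma~\ref{lemm:chambers}~(iii). Then Lemma~\ref{lemm:rules}~(iii) and Lemma~\ref{lemm:back} give
$$\cH^j(C_1,C_2,C_3)\cong\cH^j(C_1,C_2,C_1,C_3)\cong\cH^{j+2D(C_1,C_2)}(C_1,C_3).$$
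Since $D(C_2,C_3)=D(C_1,C_2)+D(C_1,C_3)$, this is again \eqref{eq:triple}.

\vspace{2mm} Any two chambers are joined by a sequence of adjacent ones, so it suffices to compare two adjacent chambers $C$ and $C'$. By Lemma~\ref{lemm:rules}~(i) and (ii) we have $\cH^j(C,FC)\cong\cH^j(FC)$, similarly for $C'$, and
$$\cH^j(C,C',FC)\cong\cH^j(C',FC,FC)\cong\cH^j(C',C',FC)\cong\cH^j(C',FC,FC').$$
Take $j=i-D(C,C')-D(C',FC)$. Note that $FC$ and $FC'$ are adjacent, with $D(FC,FC')=D(C,C')$. By \eqref{eq:triple}, the first term above is $\cH^{i-D(C,FC)}(C,FC)$ and the last one is $\cH^{i-D(C',FC')}(C',FC')$. This proves the first assertion.

\vspace{2mm} For the two chambers in \eqref{eq:ends}, the number $D(C,FC)$ equals $rd$ and $(l-l')d$, respectively. The difference is $2l'd$, and $\dim U=\dim V$, so the second assertion follows.
\end{proof}

\section{Heisenberg varieties}\label{sec:heis}

In this section we use the symbols $\Lambda,\fn,\fu,N,d$ in a slightly more general sense, so that our setting is stable under taking fixed points. Varieties of the kind considered here also appear in \cite{Tak26}; we give a direct treatment, valid for all $p$.

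\vspace{2mm} Let $\Lambda$ be a finite set with a fixed-point-free involution $\lambda\mapsto-\lambda$, a permutation $F$ commuting with it, and a partition $\Lambda=\Lambda^+\sqcup(-\Lambda^+)$. Let $\fn=\bigoplus_{\lambda\in\Lambda}\fn_\lambda$ be a finite dimensional $k$-vector space with a Frobenius $F$ such that $F\fn_\lambda=\fn_{F\lambda}$. Let $b$ be a non-degenerate alternating form on $\fn$, defined over $\Fq$, which vanishes on $\fn_\lambda\times\fn_\mu$ unless $\mu=-\lambda$. Put $\fu:=\bigoplus_{\Lambda^+}\fn_\lambda$ and $\fu^-:=\bigoplus_{\Lambda^+}\fn_{-\lambda}$, and define $N$ and $d$ as before.

\vspace{2mm} Let $\sH$ be the central extension of $\fn$ by $\Ga$ generated by $\Ga$ and by copies of the additive groups $\fn_\lambda$, with commutators given by $b$. Then $\fu$, $\fu^-$ and $F\fu$ are subgroups of $\sH$, and multiplication identifies $\fu\times\fu^-\times\Ga$ with $\sH$. The Frobenius maps of $\fn$ and $\Ga$ define a Frobenius $F$ of $\sH$. Put
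$$\sX:=\{g\in\sH\mid g^{-1}F(g)\in F\fu\}.$$
The group $\sH^F$ acts on $\sX$ by left translation, and the subscript $\psi$ denotes the isotypical part for its central subgroup $\Fq$. As $\psi\circ b$ is non-degenerate on $\fn^F$, the group $\sH^F$ has a unique irreducible representation $\rho_\psi$ on which $\Fq$ acts by $\psi$, and $\dim\rho_\psi=q^N$.

\begin{prop}\label{prop:heis}
The space $H^i_c(\sX)_\psi$ is isomorphic to $\rho_\psi$ if $i=2N-d$, and is zero otherwise.
\end{prop}

\begin{proof}
Write $H^i_c(\sX)_\psi=m_i(\psi)\rho_\psi$. Sending $(g_1,g_2)$ to $(g_1^{-1}F(g_1),g_2^{-1}F(g_2),g_1^{-1}g_2)$ identifies $\sH^F\backslash(\sX\times\sX)$ with
$$\Sigma:=\{(v,v',g)\in F\fu\times F\fu\times\sH\mid vF(g)=gv'\}.$$
Let $\Fq$ act through the second copy of $\sX$, that is, by translation on $g$. By the K\"unneth formula,
$$\dim H^n_c(\Sigma)_\psi=\sum_{i+j=n}m_i(\psi^{-1})\,m_j(\psi).$$
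Write $g=uwz$ with $u\in\fu$, $w\in\fu^-$ and $z\in\Ga$, and take $vF(u)$ as the new variable $v$. The equation of $\Sigma$ becomes
$$vF(w)F(z)=uwzv'.$$

Consider the fibre of $\Sigma$ over some $w\neq0$. We can choose $\eta\in F\fu$ such that, for all $t\in k$, the element $F(w)\cdot t\eta$ is the product of $t\eta\cdot F(w)$ and the central element $t$. Multiplying the equation on the right by $t\eta$, we see that
$$(v,v',u,z)\longmapsto(v+(s^q-s)\eta,\ v'+(s^q-s)\eta,\ u,\ z+s),\qquad s\in\Ga,$$
is an action of $\Ga$ on this fibre. It extends the action of $\Fq$, so by (H1) the fibre has no $\psi$-isotypical cohomology.

\vspace{2mm} Over $w=0$ the equation says that $u\in\fu\cap F\fu$, $v=uv'$ and $z\in\Fq$. So this fibre is the product of $\Fq$ and an affine space of dimension $2N-d$. Thus $H^*_c(\Sigma)_\psi$ is one-dimensional and lies in degree $2(2N-d)$. It follows that $m_i(\psi)$ is non-zero for exactly one degree $i=i(\psi)$, where it equals $1$, and that
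$$i(\psi)+i(\psi^{-1})=2(2N-d).$$

Finally, $\sX$ is \'etale over $F\fu$, hence smooth of dimension $N$, and it is stable under right translation by $\fu\cap F\fu$. The product decomposition of $\sH$ shows that $\sX\cong\mathsf{Y}\times(\fu\cap F\fu)$, where $\mathsf{Y}$ is closed in an affine space. Then $\mathsf{Y}$ is smooth and affine of dimension $d$, so $H^i_c(\mathsf{Y})=0$ for $i<d$. Hence both $i(\psi)$ and $i(\psi^{-1})$ are at least $d+2(N-d)=2N-d$, and so both are equal to it.
\end{proof}

Let $\Gamma$ be the finite group of linear automorphisms of $\fn$ that commute with $F$ and preserve $b$ and each $\fn_\lambda$. It acts on $\sH$, trivially on $\Ga$, and it preserves $\sX$. For $\gamma\in\Gamma$ put
$$N(\gamma):=\dim\fu^\gamma,\qquad d(\gamma):=\dim\fu^\gamma/(\fu^\gamma\cap F\fu).$$
The formula below is, up to the sign $(-1)^d$, that of G\'erardin \cite{Ger77} for the Weil characters of linear and unitary groups; its absolute value is computed as in \cite{How73}.

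\begin{prop}\label{prop:trace}
For every $\gamma\in\Gamma$ we have
$$t(\gamma):=\sum_i(-1)^i\Tr(\gamma\mid H^i_c(\sX)_\psi)=(-1)^{d(\gamma)}q^{N(\gamma)}.$$
\end{prop}

\begin{proof}
The form $b$ is non-degenerate on $\fn^{\gamma_s}$, and $\sX^{\gamma_s}$ is the variety attached to $\fn^{\gamma_s}$. Apply (H3) to the products of $\gamma$ with the elements of $\Fq$. We see that $t(\gamma)$ equals the number attached to $\gamma_u$ and $\fn^{\gamma_s}$. So we may assume that $\gamma$ is a $p$-element.

\vspace{2mm} We first show that $t(\gamma)/q^{N(\gamma)}$ is a root of unity. By Proposition~\ref{prop:heis}, $t(\gamma)\overline{t(\gamma)}$ is the trace of $\gamma$ on $\mathrm{End}(\rho_\psi)$. This space is the direct sum of the lines spanned by the operators $\rho_\psi(g)$, one for each element of $\fn^F$, and $\gamma$ permutes these lines. The group $\sH^\gamma$ is an extension of $\fn^\gamma$ by $\Ga$, so by Lang's theorem each $\gamma$-fixed element of $\fn^F$ lifts to a $\gamma$-fixed element of $\sH^F$. Since $\fu^-$ is dual to $\fu$, we get
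$$t(\gamma)\overline{t(\gamma)}=q^{\dim\fn^\gamma}=q^{2N(\gamma)}.$$
Now $t(\gamma)$ is an integer of a cyclotomic field of $p$-power conductor, and such a field has only one prime above $p$. Hence $t(\gamma)/q^{N(\gamma)}$ is an algebraic integer all of whose conjugates have absolute value $1$, that is, a root of unity.

\vspace{2mm} We determine this root of unity by induction on $\dim\fn$. If $F\fu=\fu$, then $\sX=\sH^F\fu$, and its cohomology is $\Ql[\sH^F/\fu^F]$ in degree $2N$. As a $\Gamma$-module, the $\psi$-isotypical part is the permutation module on $(\fu^-)^F$. So $t(\gamma)=q^{N(\gamma)}$, as claimed.

\vspace{2mm} Otherwise, choose $\lambda$ with $\fn_\lambda\neq0$ and $F\lambda\neq\lambda$. Let $a\geq1$ be minimal such that $F^a\lambda=\epsilon\lambda$ with $\epsilon=\pm1$, and let $\fn'$ be the sum of the $\fn_\mu$ with $\mu\notin\{\pm F^i\lambda\}$. We mark by a prime the numbers attached to $\fn'$. Put $Q:=q^a-\epsilon$, and note that $Q\geq3$. Let each $Q$-th root of unity $\tau\in k$ act on $\fn_{\pm F^i\lambda}$ by $\tau^{\pm q^i}$ for $0\leq i<a$, and trivially on $\fn'$. This defines a central subgroup of $\Gamma$ of order $Q$. For $\tau\neq1$ we have $\fn^\tau=\fn'$, so $t(\gamma\tau)=t'(\gamma)$ by the first paragraph. Since $\sum_\tau t(\gamma\tau)$ is $Q$ times an algebraic integer, we obtain
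\begin{equation}\label{eq:cong}
t(\gamma)\equiv t'(\gamma)\pmod Q.
\end{equation}

The spaces $\fn_{\pm F^i\lambda}^\gamma$ all have the same dimension $m$. Therefore
\begin{equation}\label{eq:parity}
N(\gamma)=N'(\gamma)+am,\qquad d(\gamma)=d'(\gamma)+\kappa m,
\end{equation}
where $\kappa$ is the number of sign changes, with respect to $\Lambda^+$, in the sequence $\lambda,F\lambda,\dots,F^a\lambda$. We have $(-1)^\kappa=\epsilon$, so by induction
$$(-1)^{d(\gamma)}q^{N(\gamma)}=t'(\gamma)\,(\epsilon q^a)^m\equiv t'(\gamma)\pmod Q.$$
Comparing with \eqref{eq:cong}, we see that the root of unity $\zeta:=t(\gamma)/((-1)^{d(\gamma)}q^{N(\gamma)})$ is congruent to $1$ modulo $Q$. All conjugates of the algebraic integer $(\zeta-1)/Q$ have absolute value less than $1$, so $\zeta=1$.
\end{proof}

\section{Algebraisation}\label{sec:main}

We return to the notation of Section~\ref{sec:prelim}, and put
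$$K:=LG^{l'},\qquad W:=W_0=U^l(U^-)^l.$$
Both groups are $F$-stable and independent of $\mathbf{U}$, and $W$ is normal in $K$. For $x\in L^F$ let $\fu^x$ be the fixed space of $x$ under the adjoint action, and let $d(x):=\dim\fu^x/(\fu^x\cap F\fu)$. Define a nowhere vanishing class function on $L^F$ by
$$\omega(x):=\begin{cases}1&\text{if $r$ is even,}\\(-1)^{d-d(x)}\,q^{\dim\fu^x}&\text{if $r$ is odd.}\end{cases}$$

\begin{thm}\label{thm:main}
Let $\sigma$ be a non-degenerate representation of $L^F$. We have:
\begin{itemize}
\item[(i)] Up to isomorphism, there is a unique representation $\widetilde\sigma$ of $K^F$ that is trivial on $W^F$ and satisfies
$$\Tr(x\mid\widetilde\sigma)=\omega(x)\Tr(x\mid\sigma)\qquad\text{for all }x\in L^F.$$
If $\sigma'$ is also non-degenerate, then $\Hom_{K^F}(\widetilde\sigma,\widetilde{\sigma'})\cong\Hom_{L^F}(\sigma,\sigma')$.
\item[(ii)] The space $H^i_c(X(FU))\otimes_{\Ql[L^F]}\sigma$ is isomorphic to $\Ind_{K^F}^{G^F}\widetilde\sigma$ if $i=r(2N-d)$, and is zero otherwise. In particular,
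$$R_{L,U}^G(\sigma)=(-1)^{rd}\,\Ind_{(LG^{l'})^F}^{G^F}\widetilde\sigma.$$
\end{itemize}
\end{thm}

\begin{proof}
Let $V=U^{l'}(U^-)^l$. By Proposition~\ref{prop:move}, for (ii) it suffices to show that
\begin{equation}\label{eq:goal}
H^*_c(X(FV))\otimes_{\Ql[L^F]}\sigma\ \text{ is }\ \Ind_{K^F}^{G^F}\widetilde\sigma,\ \text{ placed in degree }2rN-(l-l')d.
\end{equation}
We treat the two parities separately.

\vspace{2mm} Case I ($r$ even). Here $K^F=L^F\ltimes W^F$, so (i) holds with $\widetilde\sigma$ the inflation of $\sigma$. Moreover $FV=V=W$, so $X(FV)=G^FW$ is a $W$-torsor over the finite set $G^F/W^F$. Its cohomology is the bimodule $\Ql[G^F/W^F]$ in degree $2rN$, which gives \eqref{eq:goal}.

\vspace{2mm} Case II ($r$ odd). Here $h=l'$. Put $H:=H_0$, $\overline H:=H/W$ and $\overline V:=V/W$. We have $K=LH$ and $L\cap H=A$, so $K^F=L^FH^F$. By Lemma~\ref{lemm:groups}, $\overline H$ is a central extension of $\fn$ by $A$. Let
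$$X_H:=X(FV)\cap H,\qquad \overline X:=\{g\in\overline H\mid g^{-1}F(g)\in F\overline V\}.$$
The group $H^F$ acts on both varieties by left translation, and $L^F$ acts on both by conjugation. Let $M_\beta$ be the $\psi_\beta$-isotypical part of $H_c^*(\overline X)$ for translation by $A^F$, and let $M$ be the sum of the $M_\beta$ over the non-degenerate $\beta$. We write ${}^xm$ for the action of $x\in L^F$ on $m\in M$ by conjugation; this action is trivial on $A^F$.

\vspace{2mm} Fix a non-degenerate $\beta$. For each $\lambda$, the image in $\overline H$ of the product of the $U_\alpha^h$ with $\alpha|_{\mathbf{Z}}=\lambda$ is a copy of $\fn_\lambda$, and these copies are compatible with $F$ and $L$. So $\overline H/\ker\beta$, where $\ker\beta$ is taken in $A$, is the group $\sH$ of Section~\ref{sec:heis} for the form $b_\beta$. By Lang's theorem $\sX=\overline X/(\ker\beta)^F$, and hence $M_\beta=H_c^*(\sX)_\psi$. Propositions~\ref{prop:heis} and~\ref{prop:trace} now give the following:
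\begin{itemize}
\item $M_\beta$ lies in degree $2N-d$;
\item $M_\beta$ is the unique irreducible representation of $\overline H^F$ on which $A^F$ acts by $\psi_\beta$;
\item if $x\in L^F$ fixes $\beta$, then its trace on $M_\beta$ is $\omega(x)$.
\end{itemize}

Define
$$\widetilde\sigma:=M\otimes_{\Ql[A^F]}\sigma=\bigoplus_\beta M_\beta\otimes\sigma_\beta,$$
where $H^F$ acts on the first factor and $x\in L^F$ acts by $m\otimes v\mapsto{}^xm\otimes xv$. The two actions agree on $A^F$, so they define a representation of $K^F$, which is trivial on $W^F$. An element $x\in L^F$ permutes the summands, so
$$\Tr(x\mid\widetilde\sigma)=\sum_{x\beta=\beta}\omega(x)\Tr(x\mid\sigma_\beta)=\omega(x)\Tr(x\mid\sigma).$$

Conversely, let $\rho$ be a representation of $K^F/W^F$ in which only non-degenerate characters of $A^F$ occur. Let $L^F$ act on $\Hom_{H^F}(M,\rho)$ by $(xf)({}^xm)=\rho(x)f(m)$. This is a non-degenerate representation, and by the second property above, evaluation identifies its lift with $\rho$. For the same reason $\Hom_{H^F}(M,\widetilde\sigma)\cong\sigma$. So $\sigma\mapsto\widetilde\sigma$ is an equivalence onto the category of such $\rho$. Any representation with the two properties in (i) belongs to this category, because $\omega$ is constant on $A^F$. Since $\omega$ vanishes nowhere, the character of $\widetilde\sigma$ on $L^F$ determines $\sigma$. This proves (i).

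\vspace{2mm} Since $FV\subseteq H$, Lang's theorem for $H$ shows that multiplication gives an isomorphism
$$G^F\times^{H^F}X_H\cong X(FV),$$
under which $x\in L^F$ acts by $(g,g')\mapsto(gx,x^{-1}g'x)$. Moreover $X_H\to\overline X$ is a torsor under $W$, and $\dim W=2hN$. By (H2),
$$H^*_c(X(FV))\,e\cong\Ql[G^F]\otimes_{\Ql[H^F]}M,$$
placed in degree $4hN+2N-d=2rN-d$, with $(g\otimes m)x=gx\otimes{}^{x^{-1}}m$. Tensoring with $\sigma$ over $L^F$ imposes the relations $gx\otimes m\otimes v=g\otimes{}^xm\otimes xv$. The result is $\Ql[G^F]\otimes_{\Ql[K^F]}\widetilde\sigma$, which proves \eqref{eq:goal}.
\end{proof}

\begin{remark}
Neither $\widetilde\sigma$ nor the sign $(-1)^{rd}$ depends on $\mathbf{U}$ (for $\sigma\neq0$). Indeed, if $\Tr(x\mid\sigma)\neq0$, then $x$ fixes a non-degenerate $\beta$. The count in \eqref{eq:parity} then shows that $d(x)$ has the parity of $\sum\dim\fn_\lambda^x$, where $\lambda$ runs over representatives of the $F$-orbits in $\Lambda$ that are stable under $-1$.
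\end{remark}

\begin{remark}
The non-degeneracy cannot be dropped. Let $\mathbf{P}$ be the upper Borel subgroup of $\mathrm{GL}_2$, let $r$ be even, and let $\sigma=1$. Then $(G^{r-1})^F$ acts trivially on $\Ind_{K^F}^{G^F}1$, but not on $R_{L,U}^G(1)=\Ind_{P^F}^{G^F}1$.
\end{remark}

\section{On Jordan decompositions}\label{sec:jordan}

Throughout this section let $\mathcal{B}\subseteq(\fl^*)^F$ be an $L_1^F$-stable set of non-degenerate elements. We view it inside $(\fg^*)^F$, which parametrises the characters of $(G^{r-1})^F$, and we assume:
\begin{itemize}
\item[{\bf (*)}] If $g\in G_1^F$ and $g\mathcal{B}\cap\mathcal{B}\neq\emptyset$, then $g\in L_1^F$.
\end{itemize}
For $\mathrm{GL}_n$ and even $r$, the following is the main theorem of \cite{Che26}; the general case is again Clifford theory.

\begin{prop}\label{prop:bij}
The map $\sigma\mapsto\Ind_{K^F}^{G^F}\widetilde\sigma$ is a bijection from the irreducible representations of $L^F$ lying over $\mathcal{B}$ to the irreducible representations of $G^F$ lying over $G_1^F\mathcal{B}$. It multiplies dimensions by $[G_1^F:L_1^F]\,q^{N(r-2)}$.
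\end{prop}

\begin{proof}
The dimension formula follows from $[G^F:K^F]=[G_1^F:L_1^F]\,q^{2N(l'-1)}$ and $\omega(1)=q^{N(l-l')}$. As $\widetilde\sigma$ is trivial on $W^F$, the group $(G^{r-1})^F$ acts on it through characters in $\mathcal{B}$.

\vspace{2mm} Let $\sigma$ and $\sigma'$ lie over $\mathcal{B}$. Suppose that $g\in G^F\setminus K^F$, and that $f\colon\widetilde\sigma\to\widetilde{\sigma'}$ is a non-zero linear map with
$$f\circ\widetilde\sigma(x)=\widetilde{\sigma'}(gxg^{-1})\circ f\qquad\text{for all }x\in K^F\cap g^{-1}K^Fg.$$
Taking $x\in(G^{r-1})^F$ and using {\bf (*)}, we see that $g$ reduces to an element of $L_1^F$. After changing $g$ within $L^Fg$, we may therefore assume that $g\in(G^j)^F$ for some $1\leq j<l'$, and that the image $\xi$ of $g$ in $G^j/G^{j+1}=\fg$ is a non-zero element of $\fn^F$.

\vspace{2mm} Since $r-1-j\geq l$, every $\eta\in\fn^F$ is the image of some $x\in(W\cap G^{r-1-j})^F$. Then $gxg^{-1}=cx$, where $c\in(G^{r-1})^F$ corresponds to $[\xi,\eta]$, and so $f=\widetilde{\sigma'}(c)\circ f$. Projecting to an isotypical part on which $f$ is non-zero, we find a $\beta\in\mathcal{B}$ with $\psi(b_\beta(\xi,\eta))=1$ for all $\eta\in\fn^F$. This contradicts the non-degeneracy of $\beta$. So Mackey's formula and Theorem~\ref{thm:main}~(i) give
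$$\Hom_{G^F}\big(\Ind_{K^F}^{G^F}\widetilde\sigma,\ \Ind_{K^F}^{G^F}\widetilde{\sigma'}\big)\cong\Hom_{L^F}(\sigma,\sigma'),$$
which shows that our map preserves irreducibility and is injective.

\vspace{2mm} The squares of the dimensions of the irreducible representations of $L^F$ over $\mathcal{B}$ add up to $[L^F:A^F]\,|\mathcal{B}|$. By {\bf (*)}, the corresponding sum for $G^F$ is $[G^F:(G^{r-1})^F]\,[G_1^F:L_1^F]\,|\mathcal{B}|$. The ratio of these two sums is $[G_1^F:L_1^F]^2q^{2N(r-2)}$, so the map is surjective.
\end{proof}

In the rest of this section let $\mathbb{G}=\mathrm{GL}_n$, and identify $\fg^*$ with $\fg$ by the trace form. We recall the data of \cite[Section~2]{Che26}. A semisimple $s\in M_n(\Fq)$ has a lift to $M_n(\cO)$ whose centraliser is a Levi subgroup $\mathbf{L}_s$, with $\fl_s$ the centraliser of $s$ in $\fg$. One fixes a linear character $\phi_s$ of $L_s^F$ whose restriction to $(L_s^{r-1})^F$ is $\psi_s$. An irreducible representation $\nu$ of $L_s^F$ is a \emph{nilpotent orbit representation} if the $\beta$ with $\nu_\beta\neq0$ are nilpotent. For such a $\nu$, and for any $r\geq2$, we put
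$$J_r(s,\nu):=\Ind_{(L_sG^{l'})^F}^{G^F}\widetilde{\phi_s\otimes\nu};$$
the lift exists by the proof below. (If $s$ is scalar, then $L_s=G$, and both this and the Lusztig induction are just $\phi_s\otimes\nu$.) For even $r$ this is the Jordan induction of \cite{Che26}.

\begin{coro}\label{coro:GLn}
Let $r\geq2$, and let $\mathbf{U}_s$ be the unipotent radical of any parabolic subgroup with Levi subgroup $\mathbf{L}_s$. Then
$$R_{L_s,U_s}^{\mathrm{GL}_n}(\phi_s\otimes\nu)=(-1)^{rd}J_r(s,\nu)$$
for every nilpotent orbit representation $\nu$ of $L_s^F$. In particular, the conjecture \eqref{eq:conj} holds. Moreover, as $s$ runs over representatives of the semisimple classes and $\nu$ over the nilpotent orbit representations of $L_s^F$, the $J_r(s,\nu)$ run exactly once over the irreducible representations of $\mathrm{GL}_n(\cO_r)$.
\end{coro}

\begin{proof}
The case of a scalar $s$ is trivial, so let $s$ be non-scalar. Let $\mathcal{B}$ be the set of elements $s+\epsilon$ with $\epsilon\in\fl_s^F$ nilpotent. The irreducible representations of $L_s^F$ lying over $\mathcal{B}$ are exactly the $\phi_s\otimes\nu$. For $\beta=s+\epsilon$ we have
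$$b_\beta(\xi,\eta)=\Tr([\beta,\xi]\,\eta).$$
The operator $\mathrm{ad}(\beta)$ is invertible on $\fn$, since $\mathrm{ad}(s)$ is invertible there and commutes with the nilpotent operator $\mathrm{ad}(\epsilon)$. So $\beta$ is non-degenerate, and the first assertion follows from Theorem~\ref{thm:main}.

\vspace{2mm} By the uniqueness of the Jordan decomposition of matrices, $\mathcal{B}$ satisfies {\bf (*)}, and the sets $G_1^F\mathcal{B}$ for the various classes of $s$ form a partition of $M_n(\Fq)$. So the last assertion follows from Proposition~\ref{prop:bij}.
\end{proof}

\begin{thebibliography}{BDR17}

\bibitem[BC24]{BC24} R.~Bezrukavnikov and C.~Chan. Generic character sheaves on parahoric subgroups. arXiv:2401.07189, 2024.

\bibitem[BDR17]{BDR17} C.~Bonnaf\'e, J.-F.~Dat and R.~Rouquier. Derived categories and Deligne--Lusztig varieties II. \emph{Ann. of Math. (2)}, 185:609--670, 2017.

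\bibitem[BT72]{BT72} F.~Bruhat and J.~Tits. Groupes r\'eductifs sur un corps local I. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 41:5--251, 1972.

\bibitem[Cha24]{Cha24} C.~Chan. The scalar product formula for parahoric Deligne--Lusztig induction. Preprint, 2024.

\bibitem[Che26]{Che26} Z.~Chen. Jordan induction for $\mathrm{GL}_n(\mathcal{O})$. arXiv:2609.35393, 2026.

\bibitem[CO25]{CO25} C.~Chan and M.~Oi. Geometric $L$-packets of Howe-unramified toral supercuspidal representations. \emph{J. Eur. Math. Soc.}, 27, 2025.

\bibitem[CS17]{CS17} Z.~Chen and A.~Stasinski. The algebraisation of higher Deligne--Lusztig representations. \emph{Selecta Math. (N.S.)}, 23:2907--2926, 2017.

\bibitem[CS23]{CS23} Z.~Chen and A.~Stasinski. The algebraisation of higher level Deligne--Lusztig representations II: odd levels. Preprint, 2023.

\bibitem[DL76]{DL76} P.~Deligne and G.~Lusztig. Representations of reductive groups over finite fields. \emph{Ann. of Math. (2)}, 103:103--161, 1976.

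\bibitem[G\'er75]{Ger75} P.~G\'erardin. \emph{Construction de s\'eries discr\`etes $p$-adiques}. Lecture Notes in Math. 462, Springer, 1975.

\bibitem[G\'er77]{Ger77} P.~G\'erardin. Weil representations associated to finite fields. \emph{J. Algebra}, 46:54--101, 1977.

\bibitem[Hil93]{Hil93} G.~Hill. A Jordan decomposition of representations for $\mathrm{GL}_n(\mathcal{O})$. \emph{Comm. Algebra}, 21:3529--3543, 1993.

\bibitem[How73]{How73} R.~Howe. On the character of Weil's representation. \emph{Trans. Amer. Math. Soc.}, 177:287--298, 1973.

\bibitem[IN25]{IN25} A.~B.~Ivanov and S.~Nie. Convex elements and cohomology of deep level Deligne--Lusztig varieties. Preprint, 2025.

\bibitem[KY17]{KY17} J.-L.~Kim and J.-K.~Yu. Construction of tame types. In \emph{Representation theory, number theory, and invariant theory}, Progr. Math. 323, 337--357, Birkh\"auser, 2017.

\bibitem[Lus79]{Lus79} G.~Lusztig. Some remarks on the supercuspidal representations of $p$-adic semisimple groups. In \emph{Proc. Sympos. Pure Math.} 33, Part 1, 171--175, Amer. Math. Soc., 1979.

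\bibitem[Lus04]{Lus04} G.~Lusztig. Representations of reductive groups over finite rings. \emph{Represent. Theory}, 8:1--14, 2004.

\bibitem[Nie24]{Nie24} S.~Nie. Decomposition of higher Deligne--Lusztig representations. Preprint, 2024.

\bibitem[Sta09]{Sta09} A.~Stasinski. Unramified representations of reductive groups over finite rings. \emph{Represent. Theory}, 13:636--656, 2009.

\bibitem[Tak26]{Tak26} Y.~Takaya. Characteristic-free approaches around Yu's construction. arXiv:2605.03638, 2026.

\bibitem[Yu01]{Yu01} J.-K.~Yu. Construction of tame supercuspidal representations. \emph{J. Amer. Math. Soc.}, 14:579--622, 2001.

\end{thebibliography}

\end{document}
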